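\documentclass[aps,pra,reprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\teta}{\tilde\eta}
\newcommand{\cd}{c^{\dagger}}
\newcommand{\hj}{\hat\jmath}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\wm}{w_{\min}}
\newcommand{\result}[1]{\medskip\noindent\emph{Result #1.}\ }

\begin{document}

\title{Liouvillian Skin Effects and Their Echo Signature at Arbitrary
Interaction Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gain and loss of a common chirality push the particles of a fermion
chain toward one end. For free fermions this Liouvillian skin effect is
known exactly, and a dissipative out-of-time-ordered correlator (OTOC)
has recently been shown to measure it. We prove that the effect and its
OTOC signature survive finite-range density interactions and on-site
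potentials of any strength, at every nonzero nonreciprocity. The skin
charge keeps its direction. Averaged over a long window, it lies
between $e^{-\theta}$ and $e^{\theta}$ times its free value, where
$\cosh\theta=1+U^2/\gamma^2$, $\gamma$ is the damping rate and $U$ is
the largest energy cost of a hop. For uniform damping, a finite
fraction of this charge sits within a depth that depends neither on the
nonreciprocity nor on the chain length. In the clean nearest-neighbor
chain the charge stays finite even as the interaction diverges. An echo
detects it with an evolution time and a number of runs independent of
the chain length. The proofs replace the Gaussian solution by an
entropy balance.
\end{abstract}

\maketitle

\section{Introduction}

Asymmetric hopping localizes the eigenmodes of an open chain at one
boundary~\cite{Hatano,Yao}. In a dissipative quantum system this
non-Hermitian skin effect describes the trajectories without quantum
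jumps. The averaged dynamics has a skin effect of its
own~\cite{Song,Haga,Yang}, and the length that governs its steady state
can be very different from the non-Hermitian localization
length~\cite{McDonald}.

Choi~\cite{Choi} recently connected this Liouvillian skin effect with
the dissipative out-of-time-ordered correlator (OTOC) of
Ref.~\cite{ZHC}. For free fermions with hopping $J$ and chiral gain and
loss at rate $\gamma$, he found that the steady-state profile has three
attributes. Its direction follows the sign of the nonreciprocity, its
height vanishes linearly with it, and its depth, about $J/2\gamma$, is
independent of it. He also showed that the difference between two
OTOCs, taken with opposite resets of the bath, reproduces this profile.
The analysis relies on a closed equation for the correlation matrix,
and interactions are listed there as an open problem.

Much less is known once that equation is lost. The closest work is that
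of Soares, Brunelli, and Schir\`o~\cite{Soares}, who simulated short
chains with a nearest-neighbor interaction. For gain and loss of equal
phase they saw the boundary charge decrease with the interaction but
remain visible at a strength of $8J$. They also reported that strong
interactions restore reciprocity, with a transition located on the line
of opposite phases. Analytical results exist for other, specially
structured models~\cite{Hamanaka,Borchia,Lingenfelter}, and general
stability theorems cover small perturbations of solvable
dynamics~\cite{Bertini,Montana}. None of these works decides whether a
long chain with gain and loss of equal phase keeps its skin effect at
strong coupling.

The purpose of this work is to decide this question, without an
expansion in any parameter. The idea is that a damped chain produces
entropy whenever it is not maximally mixed, and that in this model a
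current of definite sign is the only way to remove the entropy. The
damping absorbs particles, so such a current must deplete one end of
the chain and fill the other.

Our main results are as follows. For arbitrary finite-range density
interactions and on-site potentials, we bound the skin charge from
above and below by explicit multiples of its free value. The two bounds
meet in the free limit, and the lower one has the optimal dependence on
the coupling within this class of models. We then show that the charge
builds up over a length of the order of a propagation velocity divided
by $\gamma$, which for uniform damping is independent of the
nonreciprocity. For the chain of Ref.~\cite{Soares} with equal phases
and rates, we obtain a lower bound that does not contain the
interaction at all. Finally, we show that the reset difference of the
OTOC still gives the steady-state profile, and that an echo with a
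random backward duration detects the skin charge at a cost independent
of the chain length. The results bound the charge of the skin layer and
the length over which it accumulates. They do not give the shape of its
tail.

The paper is organized as follows. Section~\ref{sec:model} defines the
model and the skin charge, and Sec.~\ref{sec:otoc} relates them to the
OTOC. Section~\ref{sec:methods} sets up the entropy balance.
Section~\ref{sec:results} states and proves the bounds, and
Sec.~\ref{sec:summary} summarizes them. The Appendices contain the
remaining derivations.

\section{Model and Observables}
\label{sec:model}

\subsection{Interacting Hatano--Nelson Lindbladian}

Spinless fermions on an open chain of $L\ge2$ sites have the
Hamiltonian $H=H_0+H_1$, where $J>0$ and
\begin{align}
H_0&=-\frac J2\sum_{l=1}^{L-1}\big(\cd_lc_{l+1}+\mathrm{h.c.}\big),\\
H_1&=\sum_l\mu_ln_l+\frac14\sum_{l<l'}U_{ll'}Z_lZ_{l'} .
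\end{align}
Here $Z_l=1-2n_l$. The real numbers $\mu_l$ and $U_{ll'}$ are
arbitrary, except that $U_{ll'}=0$ for $l'-l>r$, with an integer
$r\ge1$. The loss and gain operators are those of Ref.~\cite{Choi} at
the maximally chiral phase,
\begin{equation}
A_l=\frac{c_l+i\eta c_{l+1}}{\sqrt{1+\eta^2}},\qquad
B_l=\frac{\cd_l+i\eta\cd_{l+1}}{\sqrt{1+\eta^2}},
\end{equation}
with real $\eta\ne0$. We write $\teta=2\eta/(1+\eta^2)$ and
$\alpha=1/(1+\eta^2)$. With
$\D[\Lambda]\rho=\Lambda\rho\Lambda^\dagger
-\frac12\{\Lambda^\dagger\Lambda,\rho\}$ and $\gamma>0$, the generator is
\begin{align}
\mathcal L\rho={}&-i[H,\rho]
+\gamma\sum_{l=1}^{L-1}\big(\D[A_l]+\D[B_l]\big)\rho\nonumber\\
&+\gamma\sum_{l=1,L}w_l'\big(\D[c_l]+\D[\cd_l]\big)\rho .
\label{eq:L}
\end{align}
The last term, with $w_l'\ge0$, specifies the termination. Site $l$ is
damped at the rate $\gamma w_l$, where $w_l=1$ in the interior,
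$w_1=\alpha+w_1'$ and $w_L=1-\alpha+w_L'$. We assume $w_1,w_L\le1$ and
put $\wm=\min(w_1,w_L)$. Reference~\cite{Choi} has $H_1=0$ and
$w_l'=0$, while Ref.~\cite{Soares} has $\eta=1$ and uniform damping,
$\wm=1$.

All states below commute with the fermion parity. For every $H$ there
is a unique steady state, and it attracts all initial states
(Appendix~\ref{app:unique}).

\subsection{Currents and Skin Charge}

Let $\hj_l=i(\cd_{l+1}c_l-\cd_lc_{l+1})$, so that $J\hj_l/2$ is the
particle current on bond $l$ and $\|\hj_l\|=1$. The Hamiltonian $H_1$
enters our bounds only through $r$ and the two scales
\begin{equation}
U=\max_l\big\|[H_1,\hj_l]\big\|,\qquad
K=\max_x\sum_{l\le x<l'}|U_{ll'}| .
\end{equation}
The first is the largest change of $H_1$ in a single hop, and the
second is the interaction across a cut. We also write $v=2J+K$. For
$H_1=g\sum_ln_ln_{l+1}$ one has $U\le K=|g|$.

The expectation values $j_l=\langle\hj_l\rangle$ and
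$\delta_l=\langle n_l\rangle-\frac12$ obey (Appendix~\ref{app:eom})
\begin{align}
\dot\delta_l={}&\frac J2(j_{l-1}-j_l)-2\gamma w_l\delta_l,
\label{eq:cont}\\
\frac{dj_l}{dt}={}&\gamma\teta-\gamma(w_l+w_{l+1})j_l\nonumber\\
&+\frac J2\langle\Pi_l-\Pi_{l+1}\rangle+\langle X_l\rangle .
\label{eq:mom}
\end{align}
Here $j_0=j_L=0$, $X_l=i[H_1,\hj_l]$, and
$\Pi_l=-Z_l-(\cd_{l-1}c_{l+1}+\mathrm{h.c.})$, whose second term is
absent for $l=1,L$. These operators are traceless, with $\|X_l\|\le U$
and $\|\Pi_l\|\le2$. The term $X_l$ is what prevents the hierarchy from
closing.

We define the \emph{skin charge} at the cut $x$ as the charge missing
from the first $x$ sites, $q_x=-\sum_{l\le x}w_l\delta_l$. In the
steady state Eq.~\eqref{eq:cont} gives $q_L=0$, so $q_x$ is also the
excess on the remaining sites, and
\begin{equation}
q_x=\frac{J}{4\gamma}\,j_x=q_\star\frac{2j_x}{\teta},\qquad
q_\star=\frac{J\teta}{8\gamma}.
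\label{eq:sumrule}
\end{equation}
The bulk of the free chain has $j_x=\teta/2$~\cite{Choi}, so $q_\star$
is the total charge of the free skin layer. A skin effect means that
$q_x/q_\star$ becomes positive close to one end, stays positive through
the bulk, and returns to zero close to the other end.

\section{The Dissipative OTOC}
\label{sec:otoc}

\subsection{Echo and Bath Reset Strategies}

Take the butterfly $V=Z_{l_V}$, the probe $Z_l$, and a Fock state
$\rho_0$ with $Z_l\rho_0=s_l\rho_0$, $s_l=\pm1$. We allow the forward
and backward blocks to have different durations $t$ and $t'$,
\begin{equation}
F(t,t';l)=\Tr\Big\{Z_l\,e^{t'\mathcal L_{\rm b}}
\big[V\,e^{t\mathcal L}[Z_l\rho_0]\,V\big]\Big\}.
\end{equation}
The OTOC of Refs.~\cite{ZHC,Choi} is the case $t'=t$. The backward
generator $\mathcal L_{\rm b}$ has $H\to-H$. With the \emph{same} reset
of the bath it keeps the dissipator. With the \emph{flipped} reset each
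jump operator is replaced by its adjoint, which amounts to
$\eta\to-\eta$~\cite{Choi}. The observable of interest is
$D=F^{\rm flip}-F^{\rm same}$.

As in the free chain~\cite{Choi}, the first probe acts as a sign, so
\begin{equation}
F(t,t';l)=-2s_l\,
\delta_l\Big[e^{t'\mathcal L_{\rm b}}\big[V e^{t\mathcal L}[\rho_0]V\big]\Big].
\label{eq:echo}
\end{equation}
Complex conjugation in the occupation basis leaves all densities
unchanged and maps the dynamics with parameters $(-H,\eta)$ to that
with $(H,-\eta)$. The flipped backward block therefore evolves
densities as Eq.~\eqref{eq:L} does, starting from the conjugated state.
The same-reset block does so with $\eta\to-\eta$.

\subsection{Long-Time Limit}

Let $\delta_l^{\eta}$ be the steady-state profile of Eq.~\eqref{eq:L}.
Since the steady state attracts all states, Eq.~\eqref{eq:echo} gives
\begin{equation}
\lim_{t\to\infty}D(t,t;l)=-2s_l\big(\delta_l^{\eta}-\delta_l^{-\eta}\big).
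\label{eq:Dinf}
\end{equation}
If all $\mu_l$ vanish, the transformation $c_l\to(-1)^l\cd_l$ preserves
$H$ and reverses $\eta$. Then $\delta^{-\eta}_l=-\delta^\eta_l$, and the
limit equals $4s_l\delta_l^{-\eta}$, four times the profile of the
same-reset backward block. This is the identity of Ref.~\cite{Choi},
now for any $U_{ll'}$. The harder task is to show that this profile is
not trivial, and that it can be seen in a time that does not grow
with $L$.

\section{Methods}
\label{sec:methods}

\subsection{Entropy Balance of a Window}

Consider a window $I=[a,b]$ of sites. After the Jordan--Wigner
transformation, the even operators of $I$ act only on the qubits of
$I$. Its reduced state $\sigma$ is thus an ordinary partial trace, and
it commutes with the parity of $I$. Let $S_I=-\Tr\sigma\ln\sigma$, and
let
\begin{equation}
N_I=|I|\ln2-S_I
\end{equation}
be the entropy deficit. By subadditivity of the entropy, $N_I$ grows
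with $I$, and it is at least the sum of the deficits of any disjoint
parts of $I$. Balancing entropy in finite windows follows the approach
of Holley and Stroock to classical spin dynamics~\cite{Holley}.

We first take a positive definite initial state. It remains positive
definite, because its no-jump part does. Every inequality used in
Sec.~\ref{sec:results}, once integrated over time, contains only
continuous functions of the initial state. It therefore extends to all
states, including the steady state.

The dissipator acts on $\sigma$ autonomously. The bonds inside $I$ keep
their two channels, while a bond cut by the boundary acts as equal
on-site loss and gain on its inner site (Appendix~\ref{app:eom}). Let
$p_i$ be the eigenvalues of $\sigma$. In its eigenbasis, a jump
operator $\Lambda$ contributes to $\dot S_I$, per unit rate,
\begin{equation}
\sum_{ij}|\Lambda_{ij}|^2p_j\ln\frac{p_j}{p_i}
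\ge\big\|[\Lambda,\sqrt\sigma]\big\|_2^2
+\big\langle[\Lambda^\dagger,\Lambda]\big\rangle ,
\label{eq:jump}
\end{equation}
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. This follows term by
term from $p\ln(p/q)\ge2(p-\sqrt{pq})=(\sqrt p-\sqrt q)^2+p-q$. Without
the first term on the right, which is a Wigner--Yanase skew
information~\cite{WY}, Eq.~\eqref{eq:jump} is a known
bound~\cite{Abe,Das}. We need both terms.

The commutators of a bond add up to the current,
\begin{equation}
[A_l^\dagger,A_l]+[B_l^\dagger,B_l]=-2\teta\,\hj_l ,
\label{eq:comm}
\end{equation}
and those of on-site loss and gain cancel. In the skew informations, by
contrast, the chirality drops out. Put $e_l=\|[c_l,\sqrt\sigma]\|_2^2$.
Since $\|[B_l,\sqrt\sigma]\|_2=\|[B_l^\dagger,\sqrt\sigma]\|_2$, the
parallelogram law shows that bond $l$ contributes
$2\alpha e_l+2(1-\alpha)e_{l+1}$. The sum over all channels is
\begin{equation}
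\E_I=2\sum_{l\in I}w_le_l\ge2\sum_{l=a}^{b-1}\min(e_l,e_{l+1}).
\label{eq:E}
\end{equation}
The Hamiltonian terms inside or outside $I$ do not change $S_I$.
Denoting by $\Phi_I$ the contribution of those that cross its boundary,
we obtain
\begin{equation}
\dot S_I\ge\gamma\E_I-2\gamma\teta\sum_{l=a}^{b-1}j_l+\Phi_I .
\label{eq:balance}
\end{equation}
The interaction appears here only in the boundary term.

\subsection{Entropy Flux Across a Cut}

In the qubit representation, every Hamiltonian term that crosses the
boundary is a sum of terms $\nu PQ$, with single-qubit Pauli operators
$P$ inside and $Q$ outside $I$. The coefficients at one cut satisfy
$\sum|\nu|\le J/2+K/4=v/4$. Such a term contributes $-\nu\phi$ to
$\Phi_I$, where
\begin{equation}
\phi=i\Tr\big(\Xi\,[P,\ln\sigma]\big),\qquad \Xi=\Tr_{I^c}(Q\rho),
\label{eq:phi}
\end{equation}
and $-\sigma\le\Xi\le\sigma$ because $1\pm Q\ge0$.
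Appendix~\ref{app:flux} proves two bounds on $\phi$. The first,
$|\phi|\le2$, is of the type familiar from entangling
rates~\cite{Childs,VanAcoleyen}. For a window with at most two cuts it
gives
\begin{equation}
|\Phi_I|\le v .
\label{eq:flux1}
\end{equation}
The second is of second order near the maximally mixed state. Write
$N_y=N_{[1,y]}$, with $N_y=0$ for $y\le0$ and $N_y=N_L$ for $y\ge L$.
Then
\begin{equation}
|\Phi_{[1,y]}|\le\frac{3v}{2}\,\big(N_{y+r}-N_{y-r}\big).
\label{eq:flux2}
\end{equation}
This is the bound that makes the depth independent of $\eta$.

\subsection{Local Expectation Values}

Let $\tr$ be the normalized trace on $I$, and expand
$f=(2^{|I|}\sigma)^{1/2}$ in Majorana monomials $\chi_M$, as
$f=\sum_Mf_M\chi_M$. Only even monomials occur. An even monomial
anticommutes with the Majorana operators it contains and commutes with
the others. Hence $e_l=\sum_Mk_l(M)|f_M|^2$, where
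$k_l(M)\in\{0,1,2\}$ counts the Majorana operators of site $l$ in $M$.

We use three inequalities. First, let $O$ be a Hermitian operator on
$I$ that anticommutes with $Z_l$. Split $f=f_0+f_1$ into parts that
commute and anticommute with $Z_l$. The second part consists of the
monomials with $k_l=1$, so $\tr f_1^2\le e_l$, while $\tr f_0^2\le1$.
Since $\langle O\rangle=\tr O(f_0f_1+f_1f_0)$,
\begin{equation}
|\langle O\rangle|\le2\|O\|\sqrt{e_l}.
\label{eq:local}
\end{equation}
Second, Pinsker's inequality gives, for any traceless even operator $O$
on $I$,
\begin{equation}
|\langle O\rangle|\le\|O\|\sqrt{2N_I}.
\label{eq:pinsker}
\end{equation}
Third, the fermionic logarithmic Sobolev inequality of Gross, in the
sharp form of Carlen and Lieb~\cite{Gross,CarlenLieb}, states that
$\tr f^2\ln f^2\le2\sum_M|M|\,|f_M|^2$ for every $f\ge0$ in a Clifford
algebra with $\tr f^2=1$. In our notation it reads
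$N_I\le2\sum_le_l$, so that
\begin{equation}
\E_I\ge\wm N_I .
\label{eq:lsi}
\end{equation}

\section{Results}
\label{sec:results}

\subsection{Direction and Height}
\label{sec:height}

The direction is fixed for every chain length. For $I=[1,L]$ there is
no boundary term, and in the steady state Eq.~\eqref{eq:balance} gives
$2\teta\sum_lj_l\ge\E_I$. The right side vanishes only for the
maximally mixed state, which is not stationary by Eq.~\eqref{eq:mom}.
Hence $\sum_xq_x$ is nonzero and has the sign of $\eta$. The next
statement makes this local and quantitative.

\result{1}
Take any initial state, any $T>0$, and any $m\ge1$ consecutive bonds.
Let $\bar\jmath$ be the average of $j_l$ over these bonds and over
$0\le t\le T$, and put $h=2\bar\jmath/\teta$. Then
\begin{equation}
e^{-\theta}-3\epsilon\le h\le\min(e^{\theta},8)+3\epsilon ,
\label{eq:R1}
\end{equation}
where $\theta\ge0$ and $\epsilon$ are given by
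\begin{equation}
\cosh\theta=1+\frac{U^2}{\gamma^2},\quad
\epsilon=\frac1{\teta^2}\Big[\frac{1+2v/\gamma}{m}+\frac{2}{\gamma T}\Big].
\label{eq:eps}
\end{equation}
In the steady state one may take $T\to\infty$, and $h$ is the average
of $q_x/q_\star$ over the $m$ cuts.
\medskip

To prove this, let $I$ consist of the $m+1$ sites of these bonds, and
let $\bar\E$ be the time average of $\E_I/m$. The entropy $S_I$ changes
by at most $(m+1)\ln2\le2m$. Integrating Eq.~\eqref{eq:balance} and
using Eq.~\eqref{eq:flux1}, we find
\begin{equation}
\bar\E\le2\teta\bar\jmath+\frac{v}{\gamma m}+\frac{2}{\gamma T}
\le\teta^2z,\qquad z:=h+\epsilon .
\label{eq:Ebar}
\end{equation}
In particular, $z\ge0$.

Next, sum Eq.~\eqref{eq:mom} over the $m$ bonds. Three contributions
come from the ends of the window. The terms $\Pi_l$ telescope and are
bounded by $2J$. Replacing $w_l+w_{l+1}$ by $2$ costs at most
$\gamma(2-w_1-w_L)\le\gamma$. A pair interaction with one site in $I$
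affects at most two of the bonds, each by at most $|U_{ll'}|/2$, so all
such pairs together contribute at most $2K$. These errors add up to at
most $2v+\gamma$.

The rest of $X_l$ is its normalized partial trace over the complement
of $I$. It has norm at most $U$ and anticommutes with both $Z_l$ and
$Z_{l+1}$. By Eqs.~\eqref{eq:local} and~\eqref{eq:E} and the
Cauchy--Schwarz inequality, its average over bonds and time is at most
$U\sqrt{2\bar\E}$ in modulus. Each $j_l$ changes by at most $2$ over
the time $T$. Therefore
\begin{equation}
|\gamma\teta-2\gamma\bar\jmath|\le U\sqrt{2\bar\E}
+\frac{2v+\gamma}{m}+\frac2T .
\end{equation}
We divide by $\gamma|\teta|$, insert Eq.~\eqref{eq:Ebar}, and use
$|\teta|\le1$, which gives
\begin{equation}
|1-z|\le u\sqrt z+2\epsilon,\qquad u=\sqrt2\,U/\gamma .
\label{eq:closed}
\end{equation}
This inequality for a single number replaces the hierarchy of equations
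of motion.

The solutions of $|1-z|=u\sqrt z$ are $z=e^{\pm\theta}$. The function
$z+u\sqrt z$ has slope at least $1$, so $z\ge e^{-\theta}-2\epsilon$.
The function $z-u\sqrt z$ has slope at least $1/2$ for
$z\ge e^\theta\ge u^2$, so $z\le e^\theta+4\epsilon$. Finally,
Eq.~\eqref{eq:local} applied to $\hj_l$ gives
$\bar\jmath^{\,2}\le2\bar\E$. Thus $h^2\le8(h+\epsilon)$, and
$h\le8+\epsilon$. This proves Eq.~\eqref{eq:R1}.

Two remarks are in order. First, $\epsilon$ does not contain $L$. The
averaged skin charge has a definite sign in every sufficiently long
window, at the two ends as well as in the bulk, and it is of first
order in $\teta$. For $U=0$ we recover $q_\star$. On-site disorder
enters only through $U$, so no bounded disorder removes the effect,
although strong disorder does localize the eigenmodes of the
Hatano--Nelson Hamiltonian in the bulk~\cite{Hatano}.

Second, the lower bound satisfies
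$e^{-\theta}\ge\gamma^2/[2(\gamma^2+U^2)]$, and this dependence on $U$
is optimal. Take $\mu_l=(-1)^lU/2$ and $U_{ll'}=0$. At $J=0$ the
amplitude $\langle\cd_lc_{l+1}\rangle$ of an interior bond precesses at
the frequency $U$ and decays at the rate $2\gamma$, so that
$2j_l/\teta=4\gamma^2/(4\gamma^2+U^2)$ in the steady state. The unique
steady state depends continuously on $J$. For long windows and small
$J$, the lower bound is therefore attained to within a factor of $8$.

\subsection{Depth}
\label{sec:depth}

The window required by Result~1 grows as $\teta^{-2}$ at weak
nonreciprocity, whereas the free skin depth stays finite. We now remove
this dependence. For a length $\xi$, let $\pi_x\propto e^{-x/\xi}$ be a
probability distribution on $x=1,\dots,L-1$, and define
\begin{equation}
h_\xi=\frac1{q_\star}\sum_x\pi_xq_x .
\end{equation}
Site $l$ enters $q_\star h_\xi$ with a weight of at most
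$e^{-(l-1)/\xi}$, so $h_\xi$ measures the charge within a depth $\xi$
of the left end. The right end is covered by reflection, which maps the
class of models to itself with $\eta\to-1/\eta$.

\result{2}
Let $\xi$ be an integer with
\begin{equation}
\xi\ge\xi_0:=8r\Big(1+\frac{v}{\wm\gamma}\Big),
\end{equation}
and let $L>2\xi$. In the steady state,
\begin{equation}
\frac{\wm}{300\,r}\,\frac{\gamma^2}{(3\gamma+U)^2}
\le h_\xi\le\frac{80\,r}{\wm},
\label{eq:R2}
\end{equation}
and for $1\le m\le\xi$,
\begin{equation}
\sum_{l\le m}|\delta_l|\le\frac{33\,r}{\wm}\,|\teta|\sqrt{m\xi}.
\label{eq:R2b}
\end{equation}

The proof sums the entropy balances of all windows $[1,y]$.
Equations~\eqref{eq:balance}, \eqref{eq:flux2} and~\eqref{eq:lsi} give
\begin{equation}
2\teta\!\!\sum_{l<\min(y,L)}\!\!j_l\ge\wm N_y
-\frac{3v}{2\gamma}\big(N_{y+r}-N_{y-r}\big).
\label{eq:ywindow}
\end{equation}
This holds for every $y\ge1$, since for $y\ge L$ it follows from the
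balance of the whole chain. Multiply by $e^{-y/\xi}$ and sum over $y$.
Shifting the summation index shows that
\begin{equation*}
\sum_ye^{-y/\xi}(N_{y+r}-N_{y-r})
\le2\sinh(r/\xi)\sum_ye^{-y/\xi}N_y .
\end{equation*}
For $\xi\ge\xi_0$ we have $\sinh(r/\xi)\le4r/3\xi\le\wm\gamma/6v$. The
flux thus removes at most half of the first term, and the right side of
Eq.~\eqref{eq:ywindow} sums to at least
$\frac12\wm\sum_ye^{-y/\xi}N_y$.

For each bond $l$, let $\beta_l$ be the deficit of the block
$[l-r,l+r+1]\cap[1,L]$. The blocks fall into $2r+2\le4r$ families of
disjoint ones, so $\sum_{l\le y-r-1}\beta_l\le4rN_y$. We insert this,
carry out the sums over $y$ on both sides, and use $e^{-r/\xi}\ge7/8$.
With $\bar\beta=\sum_l\pi_l\beta_l$, the result is
\begin{equation}
\teta^2h_\xi=2\teta\sum_l\pi_lj_l\ge\frac{\wm}{10\,r}\,\bar\beta .
\label{eq:key}
\end{equation}
It remains to bound $\bar\beta$ from below in two ways.

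By Eq.~\eqref{eq:pinsker}, $j_l^2\le2\beta_l$, and hence
$\teta^2h_\xi^2/4\le2\bar\beta$. Together with Eq.~\eqref{eq:key} this
gives the upper bound in Eq.~\eqref{eq:R2}. It also gives
$\bar\beta\le800\,r^2\teta^2/\wm^2$. Now $\pi_l\ge e^{-l/\xi}/\xi$, so
$\sum_{l\le\xi}\beta_l\le e\xi\bar\beta$. Equation~\eqref{eq:R2b}
follows from $|\delta_l|\le\sqrt{\beta_l/2}$ and the Cauchy--Schwarz
inequality.

For the lower bound, multiply the stationary Eq.~\eqref{eq:mom} by
$\zeta_l=\min(l,2\xi-l)/\xi$ and sum over $1\le l\le2\xi$. Note that
$\sum_l\zeta_l=\xi$ and $\zeta_l\le1$. After summation by parts, each
$\langle\Pi_l\rangle$ has a coefficient of modulus $J/2\xi$, and
$J/\xi\le\gamma$. The operators $\hj_l$, $X_l$ and $\Pi_l$ are
traceless and supported in block $l$. Equation~\eqref{eq:pinsker}
therefore yields
\begin{equation}
\gamma|\teta|\xi\le(3\gamma+U)\sum_{l\le2\xi}\sqrt{2\beta_l}.
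\end{equation}
The sum is at most $(4\xi\sum_{l\le2\xi}\beta_l)^{1/2}$, and
$\sum_{l\le2\xi}\beta_l\le e^2\xi\bar\beta$. Since $4e^2<30$, we get
$\bar\beta\ge\teta^2\gamma^2/[30(3\gamma+U)^2]$. Inserting this in
Eq.~\eqref{eq:key} completes the proof.

For uniform damping, neither $\xi_0$ nor the bounds \eqref{eq:R2}
contain $\eta$. A fixed fraction of the charge seen at any larger depth
is then already present within $\xi_0$, however weak the
nonreciprocity. The non-Hermitian localization length of the free
chain, $1/\operatorname{artanh}(\gamma|\teta|/J)$~\cite{Choi}, diverges
in the same limit. The separation of the two lengths thus persists at
any coupling. Equation~\eqref{eq:R2b} shows that the layer cannot be
much thinner either. For $U\lesssim\gamma\lesssim J$, $K\lesssim J$ and
fixed $r$, a number of sites of order $J/\gamma$ is both sufficient and
necessary to hold a charge of order $q_\star$. For the termination
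$w_l'=0$ one has $\wm=1/2$ at $|\eta|=1$. At weak nonreciprocity one
end site is then almost undamped, and the constants in Result~2
deteriorate.

\subsection{The Clean Chain at Strong Coupling}

The lower bounds above decay as $U^{-2}$ because a potential can detune
every hop. A uniform interaction cannot, and this leads to a stronger
statement.

\result{3}
Let $H_1=g\sum_ln_ln_{l+1}$ with any real $g$, and let $\xi$ and $L$ be
as in Result~2 with $r=2$. In the steady state,
\begin{equation}
h_\xi\ge\frac{\wm}{320}\,\frac{\gamma^2}{(5J+21\gamma)^2}.
\label{eq:R3}
\end{equation}

For $2\le l\le L-2$, consider $O_l=\hj_l(1+Z_{l-1}Z_{l+2})/2$. It
contains only the hops between equally occupied outer neighbors, so it
commutes with $H_1$. The operator $\mathcal L^\dagger O_l$ is therefore
independent of $g$, and it is supported in the block $[l-2,l+3]$. Five
hopping terms contribute to it, with norm at most $J$ each. By
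Appendix~\ref{app:eom}, at most ten dissipative channels contribute,
with norm at most $2\gamma$ each. From Eq.~\eqref{eq:comm}, the
normalized trace over the chain is
\begin{equation}
\tr\mathcal L^\dagger O_l
=2\gamma\teta\sum_{l'}\tr(O_l\hj_{l'})=\gamma\teta/2 .
\end{equation}
The traceless part has norm at most $5J+21\gamma$, and in the steady
state its expectation value must cancel this constant.
Equation~\eqref{eq:pinsker} then gives
$\beta_l\ge\teta^2\gamma^2/[8(5J+21\gamma)^2]$. The two omitted bonds
have total weight $\pi_1+\pi_{L-1}\le2e/\xi<1/2$, and
Eq.~\eqref{eq:R3} follows from Eq.~\eqref{eq:key}.

The boundary charge found numerically in Ref.~\cite{Soares} for equal
phases and rates thus neither vanishes at a critical interaction nor
tends to zero as $|g|\to\infty$, when the thermodynamic limit is taken
first. Our bound on the depth does grow with $|g|$.

\subsection{Readout with the OTOC}
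\label{sec:readout}

For $m<L$, we combine the reset differences at the first $m$ probes
into
\begin{equation}
\mathcal M(t,t')=\frac{1}{4q_\star}\sum_{l=1}^m
\Big(1-\frac{l-1}{m}\Big)w_ls_l\,D(t,t';l).
\end{equation}
Let $\overline{\mathcal M}$ be its average over $0\le t'\le T$.

\result{4}
For every Fock reference state, butterfly position and forward
duration,
\begin{equation}
e^{-\theta}-\epsilon'\le\overline{\mathcal M}\le
\min(e^\theta,8)+\epsilon',
\label{eq:R4}
\end{equation}
where $\epsilon'=3\epsilon+4m/(J|\teta|T)$ and $\epsilon$ is given by
Eq.~\eqref{eq:eps}.
\medskip

Indeed, by Eq.~\eqref{eq:echo} and the conjugation argument below it,
$\mathcal M$ is the mean of two values of
$m^{-1}\sum_{x\le m}q_x/q_\star$. They belong to evolutions with $\eta$
and $-\eta$, each normalized by its own $q_\star$, whose initial state
does not depend on $t'$. Summing Eq.~\eqref{eq:cont} over $l\le x$
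shows that the time averages of $q_x$ and $Jj_x/4\gamma$ differ by at
most $x/2\gamma T$. After averaging over $x$ and dividing by
$|q_\star|$, this difference is at most $4m/(J|\teta|T)$. Result~1,
which allows any initial state, now gives Eq.~\eqref{eq:R4}.

In particular, $\overline{\mathcal M}\ge e^{-\theta}/2$ as soon as
\begin{equation}
m\ge\frac{24e^\theta}{\teta^2}\Big(1+\frac{2v}{\gamma}\Big),\quad
T\ge\max\Big(\frac{48e^\theta}{\gamma\teta^2},
\frac{16e^\theta m}{J|\teta|}\Big).
\end{equation}
To measure it, draw $t'$ uniformly from $[0,T]$, run the echo once with
each reset, and read the occupations of the first $m$ sites. This gives
an unbiased estimate of $\overline{\mathcal M}$ whose modulus is at
most $(m+1)/4|q_\star|$. By Hoeffding's inequality,
$O[m^2e^{2\theta}q_\star^{-2}\ln(1/p)]$ repetitions determine it to
within $e^{-\theta}/4$, with failure probability $p$. None of these
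resources depends on $L$, no run is discarded, and no assumption on the
relaxation time of the chain is needed.

\section{Summary}
\label{sec:summary}

We have extended the Liouvillian skin effect of the Hatano--Nelson
Lindbladian, and its detection by the dissipative OTOC, from free
fermions to chains with density interactions and potentials of any
strength. Three conclusions follow.
\begin{enumerate}
\item \emph{The second law fixes the direction of the skin effect.} The
averaged charge has the sign of the nonreciprocity and is of first
order in it. It is at least $e^{-\theta}$ times the free value, and in
the clean nearest-neighbor chain it is bounded below uniformly in the
interaction.
\item \emph{The damping sets the depth.} For uniform damping, a finite
fraction of the charge lies within a distance of order $r(1+v/\gamma)$
of the boundary, for every nonreciprocity.
\item \emph{The echo detects the effect at a size-independent cost.}
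The reset difference converges to the chirality-odd part of the
steady-state profile, and its average over the backward duration
reveals the skin charge after a time independent of $L$.
\end{enumerate}

These statements concern gain and loss of equal rates and equal phase
$\pm\pi/2$. They do not apply to the line of opposite phases studied in
Ref.~\cite{Soares}, where the steady state is maximally mixed, or to
the spin model of Ref.~\cite{Choi}. The numerical constants have not
been optimized.

Several problems are left open. We have not shown that the profile of a
clean interacting chain has an exponential tail, nor that its depth
stays bounded as $|g|\to\infty$, although the simulations of
Ref.~\cite{Soares} suggest both. Our size-independent time bound also
requires an average over the backward duration. For equal forward and
backward durations we have only the limit \eqref{eq:Dinf} at fixed $L$.

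\appendix

\section{Equations of Motion}
\label{app:eom}

The adjoint of a dissipator can be written as
\begin{equation}
\D^\dagger[\Lambda]O=\tfrac12\big(\Lambda^\dagger[O,\Lambda]
+[\Lambda^\dagger,O]\Lambda\big).
\label{eq:adj}
\end{equation}
For $A=\sum_ka_kc_k$ and $B=\sum_ka_k\cd_k$, this gives
\begin{multline}
\big(\D^\dagger[A]+\D^\dagger[B]\big)\cd_ic_j=a_i^*a_j\\
-\sum_k\Big[\mathrm{Re}(a_ia_k^*)\,\cd_kc_j
+\mathrm{Re}(a_ja_k^*)\,\cd_ic_k\Big].
\end{multline}
On each bond one amplitude is real and the other imaginary, so
$\mathrm{Re}(a_ia_k^*)=\delta_{ik}|a_i|^2$. Summing over all channels,
the dissipator maps $n_l$ to $\gamma w_l(1-2n_l)$ and $\hj_l$ to
$\gamma\teta-\gamma(w_l+w_{l+1})\hj_l$. For the Hamiltonian, $H_1$
commutes with $n_l$, and
\begin{align}
i[H_0,n_l]&=\tfrac J2(\hj_{l-1}-\hj_l),\\
i[H_0,\hj_l]&=\tfrac J2(\Pi_l-\Pi_{l+1}).
\end{align}
This proves Eqs.~\eqref{eq:cont} and~\eqref{eq:mom}.

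Now let $O$ be an even operator on a window with right end $b$. It
commutes with the fermion operators outside the window, so channels
that lie entirely outside do not act on it. For the cut bond
$(b,b+1)$, Eq.~\eqref{eq:adj} gives
$\alpha(\D^\dagger[c_b]+\D^\dagger[\cd_b])O$ plus cross terms
proportional to
\begin{align*}
&-i\cd_{b+1}[O,c_b]+i[\cd_b,O]c_{b+1}\\
&-ic_{b+1}[O,\cd_b]+i[c_b,O]\cd_{b+1}.
\end{align*}
The first line comes from the loss and the second from the gain. The
commutators are odd operators on the window and anticommute with
$c_{b+1}$ and $\cd_{b+1}$, so the four terms cancel in pairs. The left
end works in the same way, with $\alpha$ replaced by $1-\alpha$.

\section{Uniqueness of the Steady State}
\label{app:unique}

Suppose that there are two steady states. The positive and negative
parts of their difference are mapped by $e^{t\mathcal L}$ to positive
operators with the same traces and the same difference. The
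decomposition of minimal trace is unique, so both parts are stationary.
Their supports $\mathcal S_+$ and $\mathcal S_-$ are nonzero and
orthogonal.

Taking the trace of $\mathcal L\rho=0$ against the projector onto the
kernel of a steady state $\rho$ shows that every jump operator
preserves the support of $\rho$. Hence, for $\psi_\pm\in\mathcal S_\pm$
and any jump operators $\Lambda_i$ and $\Lambda_i'$,
\begin{equation}
\langle\psi_+|\Lambda_1^\dagger\cdots\Lambda_p^\dagger\,
\Lambda_1'\cdots\Lambda_q'|\psi_-\rangle=0 .
\end{equation}
Since $A_l+B_l^\dagger\propto c_l$ and
$A_l-B_l^\dagger\propto c_{l+1}$, the jump operators and their adjoints
generate the full operator algebra. Their anticommutators are numbers,
so every operator is a linear combination of such ordered products.
This is impossible for nonzero $\psi_\pm$. The steady state is
therefore unique, and it commutes with the parity because $\mathcal L$
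is parity covariant. For a finite-dimensional Lindblad equation, a
unique steady state attracts every initial state~\cite{Schirmer}.

\section{Bounds on the Entropy Flux}
\label{app:flux}

\subsection{Uniform Bound}

The condition $-\sigma\le\Xi\le\sigma$ means that
$\Xi=\sigma^{1/2}\Xi'\sigma^{1/2}$ with $\|\Xi'\|\le1$. We evaluate
Eq.~\eqref{eq:phi} in the eigenbasis of $\sigma$ and use
$\sqrt{pq}\,|\ln(p/q)|\le|p-q|\le p+q$, which gives
\begin{equation}
|\phi|\le\sum_{ij}(p_i+p_j)\,|\Xi'_{ji}|\,|P_{ij}|\le2 .
\end{equation}
The last step is the Cauchy--Schwarz inequality for the rows and
columns of two contractions.

\subsection{Second-Order Bound}

Write $S(\omega)=-\Tr\omega\ln\omega$ for any $\omega\ge0$, and define
$\bar\sigma=(\sigma+P\sigma P)/2$ and $Y=\sigma-\bar\sigma$. We show
that
\begin{equation}
|\phi|\le6d_-+4d_+ ,
\label{eq:second}
\end{equation}
where
\begin{align}
d_-&=S(\bar\sigma)-S(\sigma),\\
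d_+&=S(\sigma)-\tfrac12\big[S(\sigma+\Xi)+S(\sigma-\Xi)\big].
\end{align}
For $\omega>0$ and Hermitian $R$, we use the Kubo--Mori norm
\begin{equation}
\|R\|_\omega^2=\int_0^\infty\!dz\,
\Tr\big[R(\omega+z)^{-1}R(\omega+z)^{-1}\big].
\end{equation}

Put $T_z=(\bar\sigma+z)^{-1/2}$, $\kappa_z=T_zYT_z$ and
$x_z=T_z\Xi T_z$. Then $P$ commutes with $T_z$ and anticommutes with
$\kappa_z$. Moreover $\|\kappa_z\|<1$, because $\bar\sigma\pm Y>0$, and
$\pm x_z\le1+\kappa_z$. The resolvent representation of the logarithm,
with $(\sigma+z)^{-1}=T_z(1+\kappa_z)^{-1}T_z$, gives
\begin{equation}
\phi=2i\int_0^\infty\!dz\,
\Tr\Big[x_zP\frac{\kappa_z}{1-\kappa_z^2}\Big].
\end{equation}
Let $|k\rangle$ run through an orthonormal eigenbasis of $\kappa_z$,
with eigenvalues $k$, and put $m_k=|\langle k|x_zP|k\rangle|$. The
vector $P|k\rangle$ has the eigenvalue $-k$, so $\pm x_z\le1+\kappa_z$
implies $m_k\le\sqrt{1-k^2}$. Also $\sum_km_k^2\le\Tr x_z^2$. Splitting
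$k/(1-k^2)=k+k^3/(1-k^2)$, we find
\begin{equation}
|\phi|\le2\|\Xi\|_{\bar\sigma}\|Y\|_{\bar\sigma}
+2\int_0^\infty\!dz\,\Tr\varphi(|\kappa_z|),
\label{eq:split}
\end{equation}
with $\varphi(k)=k^3/\sqrt{1-k^2}$.

We evaluate the last term by counting eigenvalues, in the spirit of
Frenkel's formula for the relative entropy~\cite{Frenkel}. For $0<k<1$,
the operator $\kappa_z-k$ is congruent to $Y-k\bar\sigma-kz$. The number
of eigenvalues of $\kappa_z$ above $k$, integrated over $z$, is thus
$G(k)/k$, where $G(k)=\Tr(Y-k\bar\sigma)_+$ is the trace of the
positive part. The spectrum of $\kappa_z$ is symmetric, so
\begin{equation}
\int_0^\infty\!dz\,\Tr\varphi(|\kappa_z|)
=2\int_0^1\!dk\,\frac{\varphi'(k)}{k}\,G(k).
\label{eq:layer}
\end{equation}
The same formula with $k^2$ in place of $\varphi$ gives
$\|Y\|_{\bar\sigma}^2=4\int_0^1G\,dk$.

The function $G$ is convex and $G(1)=0$, so $G(k)/(1-k)$ is
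nonincreasing. The function $\varphi'(k)/k$ is increasing, and an
integration by parts gives
\begin{equation}
\int_0^1\!dk\,(1-k)\frac{\varphi'(k)}{k}
=\int_0^1\!\frac{k\,dk}{\sqrt{1-k^2}}=1 .
\end{equation}
Chebyshev's integral inequality for the probability measure
$2(1-k)\,dk$ therefore bounds Eq.~\eqref{eq:layer} by
$4\int_0^1G\,dk$. Equation~\eqref{eq:split} becomes
\begin{equation}
|\phi|\le2\|\Xi\|_{\bar\sigma}\|Y\|_{\bar\sigma}+2\|Y\|_{\bar\sigma}^2 .
\label{eq:norms}
\end{equation}

To convert the norms into entropies, suppose that $\omega\pm R\ge0$ and
let $\psi(s)=-S(\omega+sR)$. With
$R_z=(\omega+z)^{-1/2}R(\omega+z)^{-1/2}$, one has
$\psi''(s)=\int_0^\infty dz\,\Tr[R_z^2(1+sR_z)^{-2}]$ for $|s|<1$.
Since $(1+a)^{-2}+(1-a)^{-2}\ge2$ for $|a|<1$, it follows that
$\psi''(s)+\psi''(-s)\ge2\|R\|_\omega^2$. Integrating against $1-s$
over $0<s<1$ gives
\begin{equation}
\psi(1)+\psi(-1)-2\psi(0)\ge\|R\|_\omega^2 .
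\end{equation}
The choices $(\omega,R)=(\bar\sigma,Y)$ and $(\sigma,\Xi)$ yield
$\|Y\|_{\bar\sigma}^2\le2d_-$ and $\|\Xi\|_\sigma^2\le2d_+$. Because
$\sigma\le2\bar\sigma$, we also have
$\|\Xi\|_{\bar\sigma}^2=2\|\Xi\|_{2\bar\sigma}^2\le2\|\Xi\|_\sigma^2$.
Equation~\eqref{eq:norms} now gives
$|\phi|\le4\sqrt{2d_-d_+}+4d_-$, which implies Eq.~\eqref{eq:second}.

\subsection{Application to an Edge Window}

Let $I=[1,y]$, with $P$ on site $l\le y$ and $Q$ on site $l'>y$, where
$l'-l\le r$. The states $\bar\sigma$ and $\sigma$ have the same marginal
on $[1,l-1]$. Subadditivity therefore gives
$d_-\le N_y-N_{l-1}\le N_y-N_{y-r}$.

Next, reduce $\rho$ to $I\cup\{l'\}$ and dephase qubit $l'$ in the
eigenbasis of $Q$. The resulting state is
$\frac12(\sigma+\Xi)\oplus\frac12(\sigma-\Xi)$, and its deficit is
$N_y+d_+$. Neither operation can increase the deficit of $[1,l']$, so
$d_+\le N_{y+r}-N_y$.

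Thus $|\phi|\le6(N_{y+r}-N_{y-r})$ for every term that crosses the cut.
Summing with $\sum|\nu|\le v/4$ proves Eq.~\eqref{eq:flux2}.

\begin{thebibliography}{99}
\bibitem{Hatano} N. Hatano and D. R. Nelson, Phys. Rev. Lett.
\textbf{77}, 570 (1996).
\bibitem{Yao} S. Yao and Z. Wang, Phys. Rev. Lett. \textbf{121}, 086803
(2018).
\bibitem{Song} F. Song, S. Yao, and Z. Wang, Phys. Rev. Lett.
\textbf{123}, 170401 (2019).
\bibitem{Haga} T. Haga, M. Nakagawa, R. Hamazaki, and M. Ueda, Phys.
Rev. Lett. \textbf{127}, 070402 (2021).
\bibitem{Yang} F. Yang, Q.-D. Jiang, and E. J. Bergholtz,
\emph{Liouvillian skin effect in an exactly solvable model},
arXiv:2203.01333.
\bibitem{McDonald} A. McDonald, R. Hanai, and A. A. Clerk,
\emph{Non-equilibrium stationary states of quantum non-Hermitian lattice
models}, arXiv:2103.01941.
\bibitem{Choi} M.-S. Choi, \emph{Quantum information scrambling in
Liouvillian skin effects}, arXiv:2611.38574.
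\bibitem{ZHC} Y.-L. Zhang, Y. Huang, and X. Chen, Phys. Rev. B
\textbf{99}, 014303 (2019).
\bibitem{Soares} R. D. Soares, M. Brunelli, and M. Schir\`o,
\emph{Dissipative phase transition of interacting non-reciprocal
fermions}, arXiv:2505.15711.
\bibitem{Hamanaka} S. Hamanaka, K. Yamamoto, and T. Yoshida,
\emph{Interaction-induced Liouvillian skin effect in a fermionic chain
with a two-body loss}, arXiv:2305.19697.
\bibitem{Borchia} P. Borchia, J. Knolle, and A. Nunnenkamp,
\emph{Interaction-mediated non-reciprocal dynamics in open quantum
systems: From an exactly solvable model to generic behavior},
arXiv:2604.07346.
\bibitem{Lingenfelter} A. Lingenfelter and A. A. Clerk, \emph{Exact
steady states of interacting driven dissipative fermionic systems with
hidden time-reversal symmetry}, arXiv:2605.10846.
\bibitem{Bertini} L. Bertini, A. De Sole, G. Posta, and C. Presilla,
\emph{Perturbative criteria for the ergodicity of interacting
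dissipative quantum lattice systems}, arXiv:2402.15488.
\bibitem{Montana} J. A. Monta\~n\`a-L\'opez, B. Roos, S. Stengele,
\'A. Capel, and R. Trivedi, \emph{Is rapid mixing stable?},
arXiv:2609.36016.
\bibitem{Holley} R. A. Holley and D. W. Stroock, Commun. Math. Phys.
\textbf{55}, 37 (1977).
\bibitem{WY} E. P. Wigner and M. M. Yanase, Proc. Natl. Acad. Sci.
U.S.A. \textbf{49}, 910 (1963).
\bibitem{Abe} S. Abe, \emph{Time evolution of R\'enyi entropy under the
Lindblad equation}, arXiv:1607.05963.
\bibitem{Das} S. Das, S. Khatri, G. Siopsis, and M. M. Wilde,
\emph{Fundamental limits on quantum dynamics based on entropy change},
arXiv:1707.06584.
\bibitem{Childs} A. M. Childs, D. W. Leung, F. Verstraete, and
G. Vidal, Quantum Inf. Comput. \textbf{3}, 97 (2003).
\bibitem{VanAcoleyen} K. Van Acoleyen, M. Mari\"en, and F. Verstraete,
Phys. Rev. Lett. \textbf{111}, 170501 (2013).
\bibitem{Gross} L. Gross, Duke Math. J. \textbf{42}, 383 (1975).
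\bibitem{CarlenLieb} E. A. Carlen and E. H. Lieb, Commun. Math. Phys.
\textbf{155}, 27 (1993).
\bibitem{Schirmer} S. G. Schirmer and X. Wang, Phys. Rev. A
\textbf{81}, 062306 (2010).
\bibitem{Frenkel} P. E. Frenkel, Quantum \textbf{7}, 1102 (2023).
\end{thebibliography}

\end{document}
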